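\documentclass[11pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}
\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\csch}{\operatorname{csch}}

\begin{document}

\title{Primordial power spectrum from the in-vacuum of the hybrid and dressed metric approaches in loop cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the infrared and ultraviolet laws for the amplification of the primordial power spectrum by a kinetic-dominated bounce in loop quantum cosmology (LQC) and its modifications mLQC-I and mLQC-II. We treat the hybrid and the dressed metric approaches, without fitting their effective masses. Numerical work found that the two approaches agree in LQC and mLQC-II, whereas in mLQC-I the infrared spectrum is suppressed in the former and of Planck size in the latter. We first show that this suppression depends on the initial time: with the Starobinsky potential, the spectrum of the zeroth and second order adiabatic states diverges exponentially as that time recedes. We then construct an in-vacuum for mLQC-I with a massless scalar field by continuing the modes through the past de Sitter boundary. The continuation is the only local matching which gives a state of infinite adiabatic order. In the in-vacuum, the number of created particles grows in the infrared as $\ln^2k$ in the dressed metric approach and as $\ln^4k$ in the hybrid approach, in all three models. The Planck-size amplitude is thus absent, and the ordering of the approaches in mLQC-I is reversed. In the ultraviolet both approaches share one exponential falloff, which we compute exactly, but the hybrid Bogoliubov coefficient is smaller by a factor proportional to $k^{-6/5}$. When these states are used as initial data for inflation, the spectrum is $O(k^3\ln^2k)$ in the infrared for any potential, in both approaches.
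\end{abstract}
\maketitle

\section{Introduction}

Inflation accounts for the observed spectrum of cosmological perturbations, but it does not say in which quantum state they start. The question can be posed in the Planck regime in loop quantum cosmology (LQC), where a bounce takes the place of the big bang \cite{aps,review}. Its answer may depend on how the Hamiltonian constraint is regularized. Besides standard LQC, two regularizations known as mLQC-I and mLQC-II have been studied in detail \cite{ydm,dl,lsw18}. The bounce of mLQC-II resembles that of LQC, while the bounce of mLQC-I is preceded by a de Sitter contraction of Planckian curvature. For a massless scalar field, Assanioussi, Dapor, Liegener and Paw\l owski showed that the mLQC-I background extends through the conformal boundary of this phase into an earlier epoch, which begins with a classical contraction \cite{adlp}.

Perturbations on these backgrounds are mostly treated in the dressed metric approach \cite{aan} or in the hybrid approach \cite{hybrid}, which lead to different effective masses \cite{nbm,gms}. In the dressed metric approach to mLQC-I, the de Sitter state produces an infrared spectrum of Planck size \cite{agullo,lsw20}. Li, Olmedo, Singh and Wang \cite{losw} computed the hybrid spectra numerically, with a second order adiabatic state imposed in mLQC-I two Planck times before the bounce. They found a suppressed spectrum, and concluded that mLQC-I separates the two approaches while LQC and mLQC-II do not. Later computations showed that such spectra are sensitive to the adiabatic order and to the initial time \cite{lms}. They have been extended to tensor modes \cite{js1} and, in LQC, to masses which interpolate between the approaches \cite{js2}. On the analytic side, the mass has been replaced by a P\"oschl-Teller profile \cite{zhu,kmp,ggmr}. The closest work is that of Pan, Saeed and Wang \cite{psw,spw}, who constructed uniform asymptotic approximations to the modes of the de Sitter state of mLQC-I and found that this state agrees with the adiabatic expansion through fourth order. To our knowledge, the three models and two approaches have not been compared with one prescription that is free of an initial time and uses the exact masses.

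The goal of this paper is to make this comparison analytically. We carry the perturbations through the boundary of the extended background of \cite{adlp}, which gives mLQC-I an in-vacuum of the same kind as in LQC and mLQC-II. We then find its Bogoliubov coefficient $\beta_k$ at both ends of the spectrum, with error estimates. The main results are (\ref{irin})--(\ref{irlqc}) and (\ref{uvd})--(\ref{uvh}). They extend the suppression found in \cite{losw} to the dressed metric approach, and they show that the approaches differ in all three models and in the same way. For the de Sitter state we obtain the contrast in exact form: $|\beta_k|^2$ grows as $k^{-3}$ in the dressed metric approach and as $k^{-1}\ln^2k$ in the hybrid approach. We also show that this state is only of finite adiabatic order.

Several of our tools come from other settings. Classical perturbations were continued through a de Sitter boundary in \cite{lasenby}. The logarithmic growth of modes in a kinetic contraction and the duality $a\to1/a$ are known from string cosmology \cite{string}. The use of complex time for weak reflection goes back to \cite{complex}, and the inequality (\ref{delta}) is of the type given in \cite{visser}.

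The paper is organized as follows. In Sec.~\ref{s2} we review the effective dynamics and write the three models as one family. In Sec.~\ref{s3} we study the initial states. In Sec.~\ref{s4} we derive the infrared and ultraviolet laws and compare the power spectra. Sec.~\ref{s5} summarizes the results and their limitations. We set $\hbar$ and the speed of light to unity. The Barbero-Immirzi parameter may take any value $0<\gamma\le1/4$, which includes the usual $\gamma=0.2375$.

\section{A brief review of the effective dynamics in loop cosmologies}
\label{s2}

In this section we collect the equations for a spatially flat universe with a scalar field $\phi$ and potential $U$. As in the works cited above, we assume the effective dynamics and neglect backreaction. Dots and primes denote derivatives with respect to the cosmic time $t$ and the conformal time $\eta$.

\subsection{The background and the effective masses}

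Let $b$ be the momentum conjugate to the volume, $\lambda^2=4\sqrt3\pi\gamma G$, and $\rho_c=3/(8\pi G\gamma^2\lambda^2)$. The three Hamiltonian constraints given in \cite{losw} can be written as
\bq
\rho\equiv\tfrac12\dot\phi^2+U=\rho_0f(\theta),\qquad f=\sin^2\theta\,(1-c\sin^2\theta),
\eq
where $(\theta,\rho_0,c)$ equals $(\lambda b,\rho_c,0)$ in LQC, $(\lambda b,\rho_c,1+\gamma^2)$ in mLQC-I, and $(\lambda b/2,4\rho_c,-\gamma^2)$ in mLQC-II. The equations of motion are
\bq
\label{bg}
\dot b=-4\pi G\gamma\dot\phi^2,\qquad H=\frac{4\pi G\gamma}{3}\frac{d\rho}{db},\qquad \ddot\phi+3H\dot\phi+U_{,\phi}=0 .
\eq
With the Wronskian $[y,\tilde y]=y\tilde y'-y'\tilde y$, the scalar modes satisfy
\bq
\label{ms}
\nu_k''+(k^2+s)\nu_k=0,\qquad [\nu_k,\nu_k^*]=i .
\eq
Their power spectrum is $\mathcal P=k^3|\nu_k|^2/(2\pi^2z^2)$ with $z=a\dot\phi/H$, evaluated at the end of inflation $t_f$. On the constraint surface, the hybrid mass of \cite{losw} is
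\bq
\label{sh}
\frac{s_{\rm h}}{a^2}=\frac{4\pi G}{3}\dot\phi^2\Big(19-\frac{9\dot\phi^2}{\rho}\Big)+U_{,\phi\phi}+\frac{6L\dot\phi\,U_{,\phi}}{\rho}-\frac{16\pi G}{3}U,
\eq
with $L=\sin(2\lambda b)/(2\gamma\lambda)$ in LQC and mLQC-I and $L=\sin(\lambda b)/(\gamma\lambda)$ in mLQC-II. The dressed metric mass $s_{\rm d}$ is $-a''/a$ plus a term which vanishes with the potential \cite{lsw20}. For $U=0$ the tensor modes obey the same equations as the scalar modes.

\subsection{The kinetic-dominated solutions}

For $U=0$ we measure time in units of $(24\pi G\rho_0)^{-1/2}$ and normalize the scale factor by $a^6=1/f$. Then $\dot\theta=-f$, $H=f_{,\theta}/6$, and
\bq
s_{\rm h}=\frac{1}{9a^4},\qquad s_{\rm d}=-\frac{a''}{a}.
\eq
Let $x=\sqrt{12\pi G}\,\phi+{\rm const}$, with $\dot\phi>0$, and $q=1/\sin^2\theta$. From (\ref{bg}),
\bq
\label{q}
d\eta=a^2dx,\qquad a^3=\frac{q}{\sqrt{q-c}},\qquad \frac{dq}{dx}=2\sqrt{(q-1)(q-c)} .
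\eq
The solution is $q=1+(1-c)\sinh^2x$ for $c\le0$ and $q=1+\gamma^2\cosh^2x$ in mLQC-I, so that
\bq
\label{a}
a^3=\frac{1+(1-c)\sinh^2x}{\sqrt{1-c}\,\cosh x}\quad\text{(LQC, mLQC-II)},\qquad
a^3=\frac{1+\gamma^2\cosh^2x}{\gamma\sinh x}\quad\text{(mLQC-I)} .
\eq
We put $\eta=0$ at $x=0$. In LQC and mLQC-II this is the bounce. In mLQC-I it is the past de Sitter boundary, and the bounce occurs at $\sinh x_B=\sqrt c/\gamma$.

The region $x<0$ of mLQC-I is the earlier epoch of \cite{adlp}. We take the real cube root in (\ref{a}), since only $a^2$ enters the metric. Near $x=0$, both $ax^{1/3}$ and $\eta x^{-1/3}$ are analytic and nonzero functions of $x^2$. Hence $\eta a$ is analytic in $\eta^6$, and
\bq
\label{scri}
a=\frac{1+O(\eta^6)}{h\eta},\qquad x=\frac{h^2\eta^3}{3}+O(\eta^9),\qquad h=\frac{\gamma}{3(1+\gamma^2)} .
\eq
To summarize, in each model the masses are even functions on the whole $\eta$ axis and behave as $1/(4\eta^2)$ at both ends. Their only real singularity is the pole $s_{\rm d}\simeq-2/\eta^2$ in mLQC-I.

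\section{The initial states of the perturbations}
\label{s3}

In this section we first show why a prescription without an initial time is needed, using the model of \cite{losw} with its full potential. We then define two such prescriptions on the backgrounds (\ref{a}).

\subsection{Adiabatic states in the contracting phase of mLQC-I}
\label{s3a}

In this subsection we use the original units. Consider mLQC-I with the Starobinsky potential
\bq
U=\frac{3m^2}{32\pi G}\Big(1-e^{-\sqrt{16\pi G/3}\,\phi}\Big)^2,\qquad 0<20m^2<H_\Lambda^2,\qquad H_\Lambda=\frac1{\lambda(1+\gamma^2)},
\eq
and any solution with $\dot\phi\neq0$ at the bounce. An adiabatic state imposed at $t_0$ has the data $\nu_k=(2W)^{-1/2}$ and $\dot\nu_k/\nu_k=-iW/a-\dot W/(2W)$. At zeroth order $W=k$, and at second order $W=\sqrt{k^2+s_{\rm h}}$. We show that for every $k$ outside a discrete set, as $t_0\to-\infty$,
\bq
\label{div}
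\mathcal P^{(0)}\simeq C^{(0)}_ke^{(1+2\sigma)H_\Lambda|t_0|},\qquad
\mathcal P^{(2)}\simeq C^{(2)}_ke^{2\sigma H_\Lambda|t_0|},\qquad
\sigma=\sqrt{\frac14-\frac{5m^2}{H_\Lambda^2}},
\eq
with positive constants $C_k^{(0)}$ and $C_k^{(2)}$.

Follow the background backward from some time before the bounce. By (\ref{bg}), $\theta$ increases and stays in a compact interval on which $f_{,\theta}<0$. Thus $|H|$ has a positive lower bound $H_{\rm min}$, and the reversed motion of $\phi$ is damped. As $\rho$ decreases, $|\dot\phi|$ is bounded and $\phi$ is bounded below. In the region $\phi>0$ the force points to the origin, so an outward motion can begin only at the starting time or at $\phi=0$. It covers a distance of at most $\sup|\dot\phi|/(3H_{\rm min})$. Hence $\phi$ is bounded, and LaSalle's invariance principle gives $(\phi,\dot\phi)\to(0,0)$.

This point is a hyperbolic node, so $H\to-H_\Lambda$, $L\to H_\Lambda$ and $U_{,\phi}/\phi\to m^2$ exponentially fast. A linear equation whose coefficients converge exponentially, with distinct real limiting exponents, has solutions asymptotic to those of the limiting equation \cite{cl}. Therefore $\dot\phi/\phi$ tends exponentially to a root $\kappa$ of $\kappa^2-3H_\Lambda\kappa+m^2=0$. For either root, (\ref{sh}) gives\footnote{The limit is approached slowly. Over many e-foldings the field is nearly frozen away from the minimum, which is the regime considered in \cite{spw}.}
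\bq
\frac{s_{\rm h}}{a^2}\to m^2+\frac{12H_\Lambda\kappa\, m^2}{\kappa^2+m^2}=5m^2 .
\eq
Since $s_{\rm h}/a^2$ is a smooth function of $\phi$ and $\dot\phi/\phi$, the convergence is exponential and its time derivative tends to zero.

The same theorem now applies to $\ddot\nu+H\dot\nu+a^{-2}(k^2+s_{\rm h})\nu=0$. It gives solutions $\nu_\pm\simeq e^{p_\pm t}$ with $p_\pm=(\frac12\pm\sigma)H_\Lambda$. Writing the adiabatic mode as $c_+\nu_++c_-\nu_-$, we find
\bq
c_\pm=\pm\frac{e^{-p_\pm t_0}\nu_k(t_0)}{2\sigma H_\Lambda}\Big(\frac{\dot\nu_k}{\nu_k}(t_0)-p_\mp+o(1)\Big).
\eq
At zeroth order $\nu_k(t_0)$ is constant and $\dot\nu_k/\nu_k\to0$. At second order $|\nu_k(t_0)|^2\propto e^{H_\Lambda t_0}$ and $\dot\nu_k/\nu_k\to H_\Lambda/2-i\sqrt5m$. Neither limit equals $p_-$. Hence $c_-/c_+\to0$, and (\ref{div}) follows whenever $\nu_+(t_f)\ne0$.

The solution $\nu_+$ is given by a convergent Volterra series from $t=-\infty$, so $\nu_+(t_f)$ is entire in $k^2$. To see that it is not identically zero, measure $\eta$ from the past boundary, where $\eta^2s_{\rm h}\to\frac14-\sigma^2$. For sufficiently negative $k^2$ we have $k^2+s_{\rm h}\le1/(4\eta^2)$ up to $t_f$. Then $[\sqrt\eta,\nu_+]$ starts from zero and does not decrease while $\nu_+>0$. So $\nu_+/\sqrt\eta$ does not decrease, and $\nu_+(t_f)>0$. The zeros in $k^2$ are therefore isolated, which proves (\ref{div}).

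\subsection{The in-vacuum and the de Sitter state}

From here until Sec.~\ref{s4c} we set $U=0$. The hybrid equation is regular at $\eta=0$. In the dressed metric approach, the mutually inverse maps
\bq
\label{darboux}
\chi=\frac ik\Big(\nu'-\frac{a'}a\nu\Big),\qquad \nu=\frac ik\Big(\chi'+\frac{a'}a\chi\Big)
\eq
relate (\ref{ms}) to an equation of the same form for $\chi$, and preserve Wronskians up to sign. The mass for $\chi$ is $\tilde s=-a(1/a)''=-f_{,\theta\theta}/(6a^4)$. In mLQC-I it is analytic at the boundary, where
\bq
\label{quartic}
s_{\rm h}=\frac{h^4\eta^4}{9}+O(\eta^{10}),\qquad \tilde s=-\frac{1-5\gamma^2}{1+\gamma^2}\,\frac{h^4\eta^4}{3}+O(\eta^{10}).
\eq
Thus every dressed metric mode is meromorphic at $\eta=0$, and in both approaches the modes have a unique analytic continuation through the boundary.

Let $u_k$ be the solution which behaves as $e^{-ik\eta}/\sqrt{2k}$ for $\eta\to+\infty$. Any normalized mode can be written as $\nu_k=\alpha_ku_k+\beta_ku_k^*$, with $\beta_k=i[\nu_k,u_k]$. We define the \emph{in-vacuum} by
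\bq
\nu_k^{\rm in}(\eta)=u_k^*(-\eta).
\eq
This is the mode of positive frequency in the classical contraction $\eta\to-\infty$, where every wavelength is inside the Hubble radius.

It is convenient to use real solutions $y_1,y_2$ of opposite parities with $[y_1,y_2]=1$. We fix them by $y_1\simeq1$, $y_2\simeq\eta$ at $\eta=0$ in the hybrid approach, and by $y_1\simeq a$, $y_2\simeq ax$ in the dressed metric approach. They are analytic in $k^2$. With $F_j=[y_j,u_k]$ we have $u_k=F_1y_2-F_2y_1$ and $\nu_k^{\rm in}=\pm(F_2^*y_1+F_1^*y_2)$. It follows that
\bq
\label{bin}
{\rm Im}(F_1F_2^*)=\tfrac12,\qquad \beta_k^{\rm in}=\pm2i\,{\rm Re}(F_1F_2^*).
\eq

In mLQC-I we also consider the \emph{de Sitter state}. In exact de Sitter space its mode is $e^{-ik\eta}/\sqrt{2k}$ in the hybrid approach and $(1-i/k\eta)e^{-ik\eta}/\sqrt{2k}$ in the dressed metric approach. Matching the leading even and odd terms at the boundary with the help of (\ref{scri}) gives, up to a phase,
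\bq
\label{bds}
\nu_k^{\rm dS}=\frac{y_1-i\varpi y_2}{\sqrt{2\varpi}},\qquad |\beta_k^{\rm dS}|=\frac{|F_1-i\varpi F_2|}{\sqrt{2\varpi}},
\eq
where $\varpi=k$ in the hybrid approach and $\varpi=k^3/h^2$ in the dressed metric approach. The amplification in both states is thus determined by $F_1$ and $F_2$.

\section{Primordial power spectrum from the hybrid and dressed metric approaches}
\label{s4}

In this section we find $\beta_k$ for small and large $k$. We then include the potential and compare the power spectra.

\subsection{The infrared regime}

The variable $Q=\nu/a$ satisfies $Q_{,xx}+(k^2a^4+V)Q=0$. In the dressed metric approach $V=0$. In the hybrid approach
\bq
\label{V}
V=\frac19-\frac{f_{,\theta\theta}}6+\frac{f_{,\theta}^2}{18f}
=\frac19\Big[\frac{16(q-c)}{q^2}+\frac{10(c-1)}{q}+\frac{2(c-1)}{q-c}\Big].
\eq
Since $V=O(e^{-2x})$, the $k=0$ solutions behave as $y_j/a=A_j+B_jx+o(1)$ for $x\to+\infty$, with real constants $A_j$ and $B_j$. With Euler's constant $C_E$, define
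\bq
X=\frac32\ln\frac{4e^{-C_E}}{3k}+\ln\frac{2}{\sqrt{|1-c|}},\qquad Z=X-\frac{3\pi i}4 .
\eq
We claim that, up to a common phase,
\bq
\label{F}
F_j=\sqrt{\frac2{3\pi}}\,(A_j+B_jZ)+O(k^2X),\qquad k\to0 .
\eq

To derive this, let $a_\infty^3=\frac12\sqrt{|1-c|}\,e^x$, so that $a^4-a_\infty^4=O(e^{-2x/3})$ for $x\ge1$. The equation $Q_{,xx}+k^2a_\infty^4Q=0$ has the solution $Q_H=\sqrt{3\pi/8}\,H_0^{(2)}(3ka_\infty^2/2)$. Up to a phase, $Q=u_k/a$ obeys
\bq
\label{volterra}
Q(x)=Q_H(x)-\int_x^\infty G(x,\bar x)\big[V+k^2(a^4-a_\infty^4)\big](\bar x)\,Q(\bar x)\,d\bar x .
\eq
Here $G$ solves the equation of $Q_H$ in $\bar x$, with value $0$ and slope $1$ at $\bar x=x$. It is concave up to its first maximum, and its later extrema are smaller in modulus because $a_\infty$ increases. Thus $|G|\le\bar x-x$, and integrating its equation twice gives $G=(\bar x-x)[1+O(k^2e^{4\bar x/3})]$. The expansion of the Hankel function gives, uniformly in $x\ge1$, $Q_H=O(X+x)$ and
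\bq
Q_H=-i\sqrt{\frac2{3\pi}}\,(x-Z)+O\big(k^2(X+x)e^{4x/3}\big).
\eq
Iteration of (\ref{volterra}) first gives $Q=O(X+x)$. Let $Q_0$ be the $k=0$ solution with the asymptote $-i\sqrt{2/3\pi}\,(x-Z)$. By the above estimates, $Q-Q_0$ satisfies a Volterra equation with kernel $(\bar x-x)V$ and source $O(k^2(X+x)e^{4x/3})$. Since $Ve^{4x/3}$ decays exponentially, $Q-Q_0$ obeys the same bound. On a compact interval it is therefore $O(k^2X)$, and by the differential equation so is its derivative. Evaluating the Wronskians there yields (\ref{F}).

In the dressed metric approach the $k=0$ solutions are $y_1=a$ and $y_2=ax$. Then (\ref{bin}) gives, in all three models,
\bq
\label{irin}
|\beta^{\rm in}_{k,\rm d}|=\frac{4X}{3\pi}+O(k^2X^2),
\eq
while in the hybrid approach
\bq
\label{irh}
|\beta^{\rm in}_{k,\rm h}|=\frac4{3\pi}\Big|(A_1+B_1X)(A_2+B_2X)+\frac{9\pi^2}{16}B_1B_2\Big|+O(k^2X^2).
\eq
In LQC, $V=\frac49\sech^2x$, and the $k=0$ solutions for $Q$ are the Legendre functions $P_{1/3}(\pm\tanh x)$. Their asymptotes are $1$ and $\frac12-\frac{\sqrt3}{\pi}(x-x_*)$, where $x_*=3-\frac{\pi}{2\sqrt3}-\frac32\ln3$ \cite{dlmf}. Taking their sum and difference, normalized to unit Wronskian, we obtain
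\bq
\label{irlqc}
|\beta^{\rm in}_{k,\rm h}|=\frac{2}{3\sqrt3}\Big[\Big(\frac{\sqrt3}{\pi}(X-x_*)-\frac12\Big)^2+\frac{11}{16}\Big]+O(k^2X^2)\qquad\text{(LQC)}.
\eq
For the de Sitter state of mLQC-I, (\ref{bds}) and (\ref{F}) give instead
\bq
\label{irds}
|\beta^{\rm dS}_{k,\rm d}|^2=\frac{h^2}{3\pi k^3}\big[1+O(k^2X)\big],\qquad
|\beta^{\rm dS}_{k,\rm h}|^2=\frac{|A_1+B_1Z|^2}{3\pi k}+O(X^2).
\eq
It remains to show that $B_1B_2\ne0$ in the hybrid approach to the modified models, so that (\ref{irh}) does grow as $X^2$.

In mLQC-II we have $1/q\le\sech^2x$ and $4-12\gamma^2\le9qV\le4+6\gamma^2$. Hence $0<V<2\sech^2x$. Put $Q_j=y_j/a$. The Wronskian in $x$ of $\tanh x$ and $Q_2$ vanishes at $x=0$ and has the derivative $(2\sech^2x-V)Q_2\tanh x$. It follows that $Q_2>0$ for all $x>0$ and that $B_2$, the limit of this Wronskian, is positive. The ratio $Q_1/Q_2$ decreases to $B_1/B_2$. If $B_1$ were zero, $Q_1$ would be positive, and hence strictly concave with zero initial slope. This would give $B_1<0$, a contradiction.

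In mLQC-I let $e^\xi=\sinh x/\sinh x_B$. Then $a^3=2\sqrt c\cosh\xi$, $|\xi|\ge|x-x_B|$, and
\bq
V=\frac{4\sech^2\xi}{9c}+\frac{10\gamma^2}{9c(1+e^{2\xi})}+\frac{2\gamma^2e^{-2\xi}}{9c}.
\eq
Let $J$ solve $J_{,xx}+VJ=0$ with $J\to1$ at infinity, so that $B_j=JQ_{j,x}-J_{,x}Q_j$. It suffices to show that $J$ has a zero in $(0,x_B)$ and that $y_1$ and $y_2$ have none there.

First, $J$ has a zero. Otherwise $\int_0^\infty(\psi_{,x}^2-V\psi^2)dx=\int_0^\infty J^2[(\psi/J)_{,x}]^2dx\ge0$ for all $\psi$ of compact support. By linear cutoffs at both ends, the inequality would extend to $\psi=\min(x/x_B,1)$. Now $dx=\tanh x\,d\xi$, and for $x\le x_B$ we have $\psi\ge e^\xi$ and $\tanh x\ge e^\xi\tanh x_B$. Keeping only the first term of $V$,
\bq
\int_0^\infty V\psi^2dx\ge\frac{4\tanh x_B}{9c}\Big(1+\int_{-\infty}^0e^{3\xi}\sech^2\xi\,d\xi\Big)=\frac{4\tanh x_B}{9c}\Big(6-\frac{3\pi}2\Big).
\eq
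For $\gamma\le1/4$ we have $c\le17/16$, $x_B>2$ and $\tanh x_B>0.97$. The right side then exceeds $1/2$, whereas $\int\psi_{,x}^2dx=1/x_B<1/2$, a contradiction.

Second, $J$ has no zero in $x\ge x_B$. There $V\le\frac{4+7\gamma^2}{9c}\sech^2(x-x_B)<\sech^2(x-x_B)$. Beyond its largest zero $x_0$ we have $0<J\le1$. If $x_0\ge x_B$, then $J(x_0)=1-\int_{x_0}^\infty(x-x_0)VJ\,dx\ge1-\ln2>0$, which is impossible.

Third, at $k=0$ the function $R=-y_{1,x}/y_1$ tends to zero at $x=0$ and satisfies
\bq
R_{,x}=R^2+\tfrac23R\tanh\xi\coth x+\tfrac19 .
\eq
For $x<x_B$ we have $\tanh\xi\coth x\le-\tanh(x_B-x)$. At a first contact of $R$ with $\bar R=\frac13\coth(x_B-x)$ we would have $R_{,x}\le\frac19\csch^2(x_B-x)<\bar R_{,x}$, which is impossible. So $R<\bar R$ and $y_1>0$ on $(0,x_B)$. The solution $y_2=y_1\int_0^\eta y_1^{-2}d\eta$ is then positive as well, and we conclude that $B_1B_2\neq0$.

\subsection{The ultraviolet regime}

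The behavior at large $k$ is fixed by the singularities of $a$ at complex $\eta$. From (\ref{q}),
\bq
\eta(q)=\frac12\int_{\max(1,c)}^{q}\bar q^{\,2/3}(\bar q-1)^{-1/2}(\bar q-c)^{-5/6}d\bar q,
\eq
with principal branches in the upper half plane. The scale factor vanishes at
\bq
\eta_s=\eta(0)\equiv\eta_r+i\tau .
\eq
Let $n=1$ in LQC and $n=2$ in mLQC-I/II. Let $\Theta=1$ in LQC and mLQC-II, and $\Theta=2\cos(2k\eta_r)$ in mLQC-I. We show that $\tau>0$ and that, as $k\to\infty$,
\begin{align}
\label{uvd}
|\beta^{\rm in}_{k,\rm d}|&=2\cos\Big(\frac{3\pi}{10}\Big)\,e^{-2k\tau}\Big[|\Theta|+O(k^{-3/5})\Big],\\
\label{uvh}
|\beta^{\rm in}_{k,\rm h}|&=\frac{2\pi}{9\,\Gamma(4/5)}\Big(\frac3{5n}\Big)^{4/5}\frac{e^{-2k\tau}}{(2k)^{6/5}}\Big[|\Theta|+O(k^{-3/5})\Big].
\end{align}

The function $\eta(q)$ is a Schwarz-Christoffel map, and its image is found by letting $q$ decrease along the real axis. For $c\le0$ the boundary of the image consists of the positive real axis, the segment from $0$ to $\eta_s=i\tau$, a segment in the direction $e^{7\pi i/6}$ which is absent in LQC, and a ray in the direction $e^{i\pi/3}$. This curve is simple, so the map is conformal. Its image contains the half strip ${\rm Re}\,\eta>0$, $0<{\rm Im}\,\eta\le\tau$.

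In mLQC-I the boundary consists of the positive real axis, a segment from $0$ to $\ell_1e^{i\pi/6}$, a segment from there to $\eta_s=\ell_1e^{i\pi/6}+\ell_2e^{-i\pi/3}$, and a ray in the direction $e^{i\pi/3}$. The lengths $\ell_1$ and $\ell_2$ come from the intervals $(1,c)$ and $(0,1)$. Comparing $\bar q^{\,2/3}$ with $1$, we find in terms of the beta function
\bq
2\ell_1>\gamma^{-2/3}{\rm B}(\tfrac12,\tfrac16)=\sqrt3\,\gamma^{-2/3}{\rm B}(\tfrac12,\tfrac13)>2\sqrt3\,\ell_2 .
\eq
Hence $\tau=(\ell_1-\sqrt3\ell_2)/2$ lies in $(0,\ell_1/2)$, and the curve is again simple. The image contains the part of the strip $0<{\rm Im}\,\eta<\tau$ with $\arg\eta<\pi/6$, and also the sector $|\eta|<\ell_1$, $0<\arg\eta<\pi/6$. Since $\eta a$ is a real analytic function of $\eta^6$, reflection extends it without zeros to the disc $|\eta|<\ell_1$. This disc covers the part of the strip with $\pi/6\le\arg\eta\le5\pi/6$.

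In every model the left half of the strip follows by the reflection $\eta\to-\eta^*$. Therefore $a$ is analytic and nonzero for $0<{\rm Im}\,\eta\le\tau$, except at $\eta_s$ and $-\eta_s^*$, which coincide for $c\le0$. At both ends of the strip $s=O(\eta^{-2})$. Expanding at $q=0$ gives
\bq
\label{local}
a=\Big[\frac{5n}{3}\,i(\eta-\eta_s)\Big]^{1/5}\Big[1+O\big((\eta-\eta_s)^{3/5}\big)\Big],
\eq
with the principal root, where the last factor is a power series in $(\eta-\eta_s)^{3/5}$. The masses have the same leading form at $-\eta_s^*$ as at $\eta_s$.

Now write $\nu=(\alpha e^{-ik\eta}+\beta e^{ik\eta})/\sqrt{2k}$ with varying coefficients,
\bq
\label{system}
\begin{pmatrix}\alpha\\ \beta\end{pmatrix}'=\frac{is}{2k}\begin{pmatrix}-1&-e^{2ik\eta}\\ e^{-2ik\eta}&1\end{pmatrix}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}.
\eq
The transfer matrix $T$ from $-\infty$ to $+\infty$ has $T_{12}=(\beta_k^{\rm in})^*$. It is the same along every horizontal line in the strip, since $s$ decays at the ends and the modes are single valued around $\eta=0$. On the line ${\rm Im}\,\eta=y$, a constant diagonal rescaling extracts the factor $e^{-2ky}$ from $T_{12}$ and leaves a system whose entries have modulus $|s|/2k$.

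In the hybrid approach we may let $y\to\tau$, because $s_{\rm h}\propto(\eta-\eta_s)^{-4/5}$ is integrable. The Born series then gives
\bq
e^{2k\tau}T_{12}=-\frac i{2k}\int_{-\infty}^{\infty}s_{\rm h}(\zeta+i\tau)e^{2ik\zeta}d\zeta+O(k^{-2}).
\eq
We insert (\ref{local}) and use $\int(0^++i\zeta)^{-p}e^{2ik\zeta}d\zeta=2\pi(2k)^{p-1}/\Gamma(p)$ at each singularity. The term $p=4/5$ gives (\ref{uvh}). The term $p=1/5$ contributes $O(k^{-4/5})$ to the integral. The remainder has an integrable derivative and contributes $O(k^{-1})$.

In the dressed metric approach we take $y=\tau-1/k$. By (\ref{local}),
\bq
s_{\rm d}=\frac{4}{25(\eta-\eta_s)^2}+O\big(|\eta-\eta_s|^{-7/5}\big).
\eq
Along the line, the integral of $|s_{\rm d}|/k$ stays bounded, and the remainder contributes $O(k^{-3/5})$ to it. By Gronwall's inequality, keeping only the double pole changes the rescaled transfer matrix by $O(k^{-3/5})$. In mLQC-I we do this on each half line separately, and completing each half line to a full line costs $O(k^{-1})$. For a pure double pole the solutions are $\sqrt w\,H_\mu^{(1,2)}(w)$, with $w=k(\eta-\eta_s)$ and $\mu=3/10$. The asymptotic form of $H_\mu^{(2)}$ holds on all of $-\pi\le\arg w\le0$, and \cite{dlmf}
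\bq
H_\mu^{(2)}(we^{i\pi})=2\cos(\pi\mu)H_\mu^{(2)}(w)+e^{i\pi\mu}H_\mu^{(1)}(w).
\eq
Each singularity thus gives an upper triangular matrix with unit diagonal and off-diagonal entry $2i\cos(\pi\mu)e^{2ik\eta_s}$. These entries add when the matrices are multiplied, which proves (\ref{uvd}). In mLQC-I the factor $\Theta$ describes the interference of the two bounces. As $i\beta_k^{\rm in}$ is real by (\ref{bin}) and follows the sign changes of $\Theta$, it has infinitely many exact zeros in either approach.

The de Sitter state behaves differently. In the hybrid approach it has the data $(1,-ik)/\sqrt{2k}$ at $\eta=0$, so $|\beta_k^{\rm dS}|=|u_k'+iku_k|_{\eta=0}/\sqrt{2k}$. The WKB expansion of $u_k$ reads
\bq
\frac{u_k'}{u_k}\sim-ik+\sum_{l\ge1}\frac{g_l}{(2ik)^l},\qquad g_1=s,\qquad g_{l+1}=g_l'+\sum_{j=1}^{l-1}g_jg_{l-j},
\eq
with $|u_k|\simeq(2k)^{-1/2}$. By (\ref{quartic}), the first coefficient which survives at $\eta=0$ is $g_5=s''''$. Hence $|\beta^{\rm dS}_k|\simeq|s''''(0)|/(2k)^6$. In the dressed metric approach, (\ref{darboux}) sends (\ref{bds}) to the same data for $\chi$ up to a phase, and $\tilde s$ replaces $s$. We obtain
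\bq
\label{uvds}
|\beta^{\rm dS}_{k,\rm h}|\simeq\frac{h^4}{24k^6},\qquad |\beta^{\rm dS}_{k,\rm d}|\simeq\frac{1-5\gamma^2}{1+\gamma^2}\,\frac{h^4}{8k^6}.
\eq
Since $u_k$ follows the WKB expansion to all orders, a state is of infinite adiabatic order exactly when $\beta_k$ decays faster than any power. The in-vacuum has this property. The de Sitter state does not, although (\ref{uvds}) is consistent with the fourth order regularity found in \cite{spw}.

This property also singles out our continuation. A general local matching at the boundary acts on the coefficients of $(y_1,y_2)$ by a real matrix $M$ with $\det M=1$, whose entries are polynomials in $k^2$. Applied to the incoming mode, it gives
\bq
|\beta_k|=\big|M_{11}F_1F_2^*+M_{22}F_1^*F_2+M_{12}|F_1|^2+M_{21}|F_2|^2\big| .
\eq
Suppose that this decays faster than any power. The imaginary part of the sum is $(M_{11}-M_{22})/2$, so $M_{11}=M_{22}$. As ${\rm Re}(F_1F_2^*)$ is exponentially small, $M_{12}|F_1|^2+M_{21}|F_2|^2$ must also decay faster than any power. The WKB form of $u_k$ or $\chi$ at $\eta=0$ gives $|F_1|^2\simeq\varpi/2$ and $|F_2|^2\simeq1/(2\varpi)$. So either $M_{12}=M_{21}=0$, or both are nonzero polynomials with $M_{21}\simeq-\varpi^2M_{12}$. In the second case $\det M$ would diverge. Thus $M$ is plus or minus the identity, which is the analytic continuation.

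\subsection{Comparison of the power spectra among the models and approaches}
\label{s4c}

We now restore an arbitrary smooth inflationary potential. Let $s^U$ be the resulting mass, with $a$ and $\eta$ normalized to agree with (\ref{a}) at the bounce. Fix an interval $[\eta_0,\eta_1]$ around the bounce on which both backgrounds are regular. We give the mode the data of $\nu_k^{\rm in}$ or $\nu_k^{\rm dS}$ at $\eta_0$ and evolve it with $s^U$. Let $\mathcal P_{\rm ref}$ be the spectrum of the mode which has the data of $u_k$ at $\eta_1$. Apart from the quantum corrections left after $\eta_1$, it is the classical spectrum of kinetic domination followed by inflation \cite{contaldi}.

Write the evolved mode as $\alpha(\eta)u_k+\beta(\eta)u_k^*$, with $|\beta|=\sinh r$ and $|\alpha|=\cosh r$. Variation of constants gives $\beta'=i(s^U-s)(u_k^2\alpha+|u_k|^2\beta)$, and therefore $|r'|\le|s^U-s||u_k|^2$. By linearity, $\mathcal P=|\alpha(\eta_1)+\beta(\eta_1)e^{i\vartheta_k}|^2\mathcal P_{\rm ref}$ with a real phase $\vartheta_k$. With $r_k=r(\eta_1)$ we obtain, for all $k$,
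\bq
\label{delta}
e^{-2r_k}\le\frac{\mathcal P}{\mathcal P_{\rm ref}}\le e^{2r_k},\qquad
\big|r_k-\operatorname{arsinh}|\beta_k|\big|\le\delta_k\equiv\int_{\eta_0}^{\eta_1}|s^U-s|\,|u_k|^2d\eta .
\eq
The $\beta_k$ found above thus give the envelope of the spectrum up to a factor $e^{\pm2\delta_k}$. The error $\delta_k$ is of first order in the potential, with a coefficient that is $O(X^2)$ in the infrared and $O(1/k)$ in the ultraviolet.

The infrared powers of $k$ do not require $\delta_k$ to be small. Evolution over a finite interval is real, invertible and entire in $k^2$. By (\ref{F}), the data of $\nu_k^{\rm in}$ and $u_k$ are $O(X)$. Hence, for any potential, in all three models and both approaches,
\bq
\label{final}
\mathcal P^{\rm in}=O(k^3\ln^2k),\qquad e^{2r_k}=O(\ln^4k),\qquad k\to0 .
\eq
For the de Sitter state, the potential only replaces $(A_j,B_j)$ in (\ref{bds}) and (\ref{F}) by other nonzero real pairs. The modulus $|A_1+B_1Z|$ then lies between a positive constant and $O(X)$. Up to logarithms, $e^{2r_k}$ therefore grows as $k^{-3}$ in the dressed metric approach and as $k^{-1}$ in the hybrid approach.

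To compare with the literature, let $\gamma=0.2375$ and let $\bar k$ be the wavenumber in Planck units with unit scale factor at the bounce. Then $k=a_B\bar k/\sqrt{24\pi G\rho_0}$, where $a_B$ is the value of (\ref{a}) at the bounce. This gives $k/\bar k=0.180$, $0.229$ and $0.089$ in LQC, mLQC-I and mLQC-II. In \cite{losw} the oscillatory regime begins at $\bar k\approx10^{-4}$, where $X\approx17.7$ in mLQC-I. In the dressed metric approach, the leading terms of (\ref{irds}) and (\ref{irin}) give there $(|\alpha_k|+|\beta_k|)^2\approx2\times10^{11}$ for the de Sitter state and $2\times10^2$ for the in-vacuum.

In the ultraviolet, LQC has $2\tau={\rm B}(\frac12,\frac56)\approx2.24$. Expanding the integrals for $\eta_s$ at small $\gamma$ gives $2\tau\approx3.60$ in mLQC-I and $1.97$ in mLQC-II. Thus
\bq
e^{-2k\tau}\approx e^{-0.40\bar k}\ \text{(LQC)},\qquad e^{-0.82\bar k}\ \text{(mLQC-I)},\qquad e^{-0.18\bar k}\ \text{(mLQC-II)}.
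\eq
The oscillations of the spectrum have relative amplitude $2|\beta_k|$ as long as $\delta_k\ll|\beta_k|\ll1$. They die out first in mLQC-I and last in mLQC-II, and they are asymptotically weaker in the hybrid approach. The same orderings were observed numerically in \cite{lms} with other initial states. A P\"oschl-Teller profile of inverse width $\alpha_{\rm PT}$ gives $|\beta_k|\propto e^{-\pi\bar k/\alpha_{\rm PT}}$, and cannot reproduce the prefactor in (\ref{uvh}). The value $\alpha_{\rm PT}=3.421$, fitted to the post-bounce hybrid mass of LQC in \cite{kmp}, would give the exponent $0.92$ in place of $0.40$ if it were used across the bounce.

\section{Conclusions}
\label{s5}

We have compared the hybrid and dressed metric approaches in three loop cosmological models by analytic methods. With the full Starobinsky potential, the hybrid spectrum of mLQC-I obtained from zeroth or second order adiabatic states grows without bound as the initial time recedes. The suppression reported in \cite{losw} is therefore not uniform in that time. On the massless backgrounds there are two prescriptions which need no initial time. The de Sitter state of mLQC-I displays the contrast between the approaches as the exact laws (\ref{irds}), and it has a $k^{-6}$ tail in the ultraviolet. The in-vacuum exists in all three models and is of infinite adiabatic order. Its infrared amplification is only logarithmic, so the Planck-size amplitude is a property of the de Sitter state and is not forced by the dressed metric approach.

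The two approaches nevertheless differ in the in-vacuum, and they do so in every model. The hybrid Bogoliubov coefficient is larger by a factor proportional to $\ln(1/k)$ in the infrared. Its envelope is smaller by a factor proportional to $k^{-6/5}$ in the ultraviolet. The regularization of the background fixes the ultraviolet exponent $\tau$, while the treatment of the perturbations fixes the power in front of the exponential.

These results have several limitations. The continuation through the boundary is established for the effective equations with $U=0$, and we have not derived it from the quantum constraint. With a potential, the massless modes serve as initial data at a time in the kinetic regime, and the effect of the potential before that time is left out. Sec.~\ref{s3a} shows that this is a choice of state rather than an approximation to the remote past of the Starobinsky model. With that choice, (\ref{delta}) and (\ref{final}) hold for any potential, while the finer laws apply where $\delta_k$ is small. Finally, we have shown that the hybrid constants $B_j$ are nonzero in mLQC-I/II, but we have closed forms for $A_j$ and $B_j$ only in LQC. Since the large infrared modes are absent in the in-vacuum, it would be interesting to compute the non-Gaussianity of mLQC-I in this state.

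\end{document}
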